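# A trace finite element method for diffusion on surfaces that merge and pinch off

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trace finite element methods mesh a surface by intersecting it with a fixed bulk mesh, so they can follow an evolving surface through a change of topology. Their analysis has nevertheless required the topology to stay fixed. We remove this restriction for the surface transport-diffusion equation and all generic smooth level set evolutions in $\mathbb R^3$, which may include births, mergers, pinch-offs, and extinctions of components. The problem is shown to be well posed. The usual $L_2$ energy estimate survives every generic merger and pinch-off, although the $L_p$ norm can blow up for each $p>2$. A stabilized piecewise linear space-time trace method on the interpolated level set is then proved to converge with the optimal order $h$, in an energy norm whose weight degenerates only at the singular points. No local mesh refinement is needed. A variant conserves mass exactly through mergers and pinch-offs.

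## 1 Introduction

Consider the transport-diffusion problem
$$
\dot u+(\operatorname{div}_\gamma \mathbf w)\,u-\Delta_\gamma u=f\ \text{ on }\gamma(t),\quad 0<t<T,\qquad u=u_0\ \text{ on }\gamma(0), \tag{1}
$$
where $\gamma(t)\subset\mathbb R^3$ is the zero set of a smooth function $\phi(\cdot,t)$, $\mathbf w$ is its velocity, and $\dot u$ is the material derivative. This is the standard model for a conserved quantity, such as a surfactant, on a moving interface. Any constant diffusivity is reduced to one by rescaling time.

Trace methods were introduced in [11], and the surface meshes which they induce were studied in [12]. Demlow [2] constructed a mixed method on these meshes and pointed to evolving surfaces as a main reason for using them. His analysis concerns a fixed smooth surface and relies on a tubular neighborhood whose width is set by the curvature.

For smoothly evolving surfaces, well-posedness of (1) was proved in [3, 13]. A space-time trace method was proposed in [13], and first order convergence in the energy norm was shown in [9]. Geometric errors are treated in [6, 14]. All of these results assume that $\gamma(t)$ is the image of $\gamma(0)$ under a smooth flow.

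The feature which most clearly separates trace methods from moving mesh methods is that they can still be run when this assumption fails. Successful computations with merging surfaces appear in [4, 6, 15]. To our knowledge, neither well-posedness of (1) nor convergence of a numerical method has been proved through generic changes of topology. The closest work we know is [10], which treats a parabolic problem in a bulk domain of changing topology under structural assumptions on the evolution.

The difficulty is already present in the continuous problem. The usual energy estimate contains the factor $\exp\int\|(\operatorname{div}_\gamma\mathbf w)_-\|_{L_\infty}\,dt$. At a pinch-off at time $t_*$ the integrand grows like $|t-t_*|^{-1}$, so this factor is infinite. Diffusion cannot absorb the term directly, since it scales like an inverse square potential and Hardy's inequality fails in two dimensions. In addition, the velocity and curvature are unbounded and the tubular neighborhood collapses.

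In this paper we assume only that the critical points of $\phi$ on its zero set are nondegenerate. We prove that (1) has a unique solution (Theorem 1). If no component shrinks to a point, this solution satisfies the usual energy estimate and mass balance. We then prove that a piecewise linear space-time trace method, with geometric errors included, converges with order $h$ (Theorem 2). In particular, the $L_2$ and energy errors away from the singular points are $O(h)$, both before and after the event. Theorem 3 adds exact conservation of mass. No smallness condition is placed on the speed or shape of the event.

The main tool is a weight which replaces the Gronwall factor. It is the quotient of supersolutions of the adjoint and forward equations, as in the relative entropy method [7]. The supersolutions are built from Gaussians of the kind used for mean curvature flow [5]. At a pinch-off, their existence rests on an inequality for Jacobi's confocal coordinates on a hyperboloid. The discrete analysis uses superapproximation [8] and a weighted form of the full gradient stabilization of [1].

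Section 2 describes the surface, the mesh, and the method, and Section 3 treats the continuous problem. Sections 4 and 5 contain the error analysis. Section 6 shows that the $L_2$ theory is sharp.

## 2 Surface, mesh, and finite element method

### 2.1 Surface description

Let $\Omega\subset\mathbb R^3$ be a bounded polyhedron, and let $\phi\in C^\infty(\mathbb R^4)$ have no zeros on $\partial\Omega\times[0,T]$. We write $\nabla$ for spatial derivatives and $D$ for space-time derivatives, and set
$$
\gamma(t)=\{x\in\Omega:\phi(x,t)=0\},\qquad \mathcal S=\bigcup_{0\le t\le T}\gamma(t)\times\{t\},\qquad r=|\nabla\phi|,\qquad \mathcal Z=\mathcal S\cap\{r=0\}.
$$
Our only assumption on the evolution is that
$$
0<t<T\quad\text{and}\quad \phi_t\,\det\nabla^2\phi\neq0\qquad\text{at each point of }\mathcal Z. \tag{2}
$$
By parametric transversality, (2) holds for $\phi+c+\mathbf c\cdot x$ for almost every $(c,\mathbf c)\in\mathbb R^4$.

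Under (2), $\mathcal S$ is a smooth hypersurface and $\mathcal Z$ is finite. When studying a point $z\in\mathcal Z$ we translate it to the origin. Near $z$, $\mathcal S$ is then a graph
$$
t=\tau(x)=\tau_0(x)+O(|x|^3)
$$
with $\tau_0$ a nondegenerate quadratic form, and $r\simeq|x|\gtrsim|t|^{1/2}$ on $\mathcal S$. Let $\Sigma_\pm=\{\tau_0=\pm1\}$. We call $z$

- a *birth* if $\Sigma_-$ is empty,
- a *merger* if $\Sigma_-$ is a hyperboloid of two sheets,
- a *pinch-off* if $\Sigma_-$ is a hyperboloid of one sheet,
- an *extinction* if $\Sigma_-$ is an ellipsoid.

At a pinch-off we have, after a rotation,
$$
\Sigma_-=\{y_1^2/a_1+y_2^2/a_2-y_3^2/a_3=1\},\qquad a_1\ge a_2>0,\quad a_3>0. \tag{3}
$$
Let $\delta\in(0,1]$ be the minimum of $a_2/(a_1+a_3)$ over all pinch-offs, with $\delta=1$ if there are none.

At an extinction the mass of a whole component is compressed to a point, so a weight is unavoidable there. Let $m$ be the square of the distance to the set of extinctions, with $m\equiv1$ if there are none.

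We abbreviate $\int_{\mathcal S}=\int_0^T\int_{\gamma(t)}$. Near $z$ this is integration against $|\nabla\tau|\,dx$. By scaling, the shell $\mathcal S\cap\{\varrho\le r\le2\varrho\}$ has measure $O(\varrho^4)$ and meets each $\gamma(t)$ in a set of area $O(\varrho^2)$. A norm with a set as subscript is an $L_2$ norm.

### 2.2 Mesh description

Let $0=t_0<\dots<t_N=T$. Let $\mathcal T_h$ be a conforming, shape regular, quasi-uniform mesh of $\overline\Omega\times[0,T]$ by closed four-dimensional simplices of size $h$. Each simplex is assumed to lie in one slab $t_{n-1}\le t\le t_n$, so $t_n-t_{n-1}\gtrsim h$.

Let $I_h$ be the piecewise linear nodal interpolant and $\phi_h=I_h\phi$. We use only the bound
$$
|\phi-\phi_h|+h|D(\phi-\phi_h)|\lesssim h^2, \tag{4}
$$
and may therefore perturb $\phi_h$ so that it vanishes at no vertex. Its zero set is $\mathcal S_h$, with time slices $\Gamma(t)$. These need not have the same topology as $\gamma(t)$.

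Fix a parameter $\Lambda\ge1$. A simplex $K$ is *active* if it meets $\mathcal S_h$. A vertex is *frozen* if $r\le\Lambda h$ there. An active simplex is *live* if not all of its vertices are frozen. Let $r_K$ be the largest vertex value of $r$ on $K$, so that
$$
\epsilon_K:=h/r_K<1/\Lambda\quad\text{on live simplices.}
$$
Sums over $K$ always run over live simplices.

### 2.3 Differential operators, function spaces, and weak solutions

Let $\nu=\nabla\phi/r$ and $\Pi=\mathbf I-\nu\otimes\nu$. Given a smooth vector field $\mathbf b$, the velocity is
$$
\mathbf w=-\phi_t\,\nu/r+\Pi\mathbf b .
$$
Its normal part is dictated by $\phi$. With $\dot v=v_t+\mathbf w\cdot\nabla v$ and $\theta=\operatorname{div}_\gamma\mathbf w$, put
$$
Lv=\dot v+\theta v-\Delta_\gamma v,\qquad L^*v=-\dot v-\Delta_\gamma v .
$$
We have $|\mathbf w|+|\nabla\nu|\lesssim r^{-1}$ and $|\nabla\mathbf w|+|\theta|+|\dot\nu|\lesssim r^{-2}$. For $v$ vanishing near $\mathcal Z$ the transport formula holds:
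$$
\frac{d}{dt}\int_{\gamma(t)}v=\int_{\gamma(t)}(\dot v+\theta v). \tag{5}
$$

A *test function* is a smooth function on $\mathcal S$ which vanishes near $\mathcal Z$ and at $t=T$. A *weak solution* of (1) is a function with $u,\nabla_\gamma u\in L_{2,\rm loc}(\mathcal S\setminus\mathcal Z)$ such that
$$
\int_{\mathcal S}(\nabla_\gamma u\cdot\nabla_\gamma v-u\dot v)=\int_{\mathcal S}fv+\int_{\gamma(0)}u_0v \tag{6}
$$
for all test functions $v$. No transmission condition is imposed at $\mathcal Z$. For $\sigma\in\mathbb R$ we set
$$
\|v\|_\sigma^2=\int_{\mathcal S}m^2r^{2\sigma}\big(|\nabla_\gamma v|^2+r^{-2}v^2\big).
$$

### 2.4 Finite element method

Let $V_h$ consist of the piecewise linear functions on the active simplices which are continuous within each slab and vanish at frozen vertices. We write $v_n^\pm$ for the one-sided limits at $t_n$ and $[v]_n=v_n^+-v_n^-$, with the convention $v_0^-=v_N^+=0$.

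On live simplices, define $\mathbf w_h$ by the formula for $\mathbf w$ with $\phi_h$ in place of $\phi$. For data given as smooth functions on the bulk domain, let
$$
\begin{aligned}
\mathcal B_h(v,\psi)&=\int_0^T\!\!\int_{\Gamma(t)}\big(\nabla_\Gamma v\cdot\nabla_\Gamma\psi-v(\psi_t+\mathbf w_h\cdot\nabla\psi)\big)-\sum_{n=1}^N\int_{\Gamma(t_n)}v_n^-[\psi]_n+s_h(v,\psi),\\
s_h(v,\psi)&=\Lambda h\sum_K r_K^{-1}\int_K Dv\cdot D\psi,\\
\ell_h(\psi)&=\int_0^T\!\!\int_{\Gamma(t)}f\psi+\int_{\Gamma(0)}u_0\psi_0^+ .
\end{aligned}
$$
We seek $u_h\in V_h$ with
$$
\mathcal B_h(u_h,\psi)=\ell_h(\psi),\qquad\psi\in V_h. \tag{7}
$$
This system is solved one slab at a time. It is a simplicial version of the method of [13] with two additions: the stabilization $s_h$, and the freezing of a bounded number of unknowns near each critical point. The type of a critical point need not be known.

## 3 The continuous problem

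### 3.1 An inequality on hyperboloids

On $\Sigma_\pm$ let $q(y)=|y|^2/4$, and denote tangential operators by the subscript $\Sigma$.

**Lemma 1.** *At a merger or pinch-off there is a smooth function $W$ on $\Sigma_-$, with derivatives of at most polynomial growth, such that*
$$
q-W\text{ is bounded},\qquad \nabla_\Sigma W\cdot\nabla_\Sigma(q-W)=0,\qquad \Delta_\Sigma W\ge\tfrac12(1+\delta). \tag{8}
$$

*Proof.* At a merger take $W=q$, so that $\Delta_\Sigma W=1+\frac12\,y\cdot\Delta_\Sigma y$. Each sheet bounds a convex component of $\{\tau_0\le-1\}$. Hence the mean curvature vector $\Delta_\Sigma y$ is a positive multiple of $-\nabla\tau_0$. Since $-y\cdot\nabla\tau_0=2$, we obtain $\Delta_\Sigma W>1$.

At a pinch-off let $p(\xi)=(\xi+a_1)(\xi+a_2)(\xi-a_3)$. For $y\in\Sigma_-$ the cubic
$$
p(\xi)\Big(1-\frac{y_1^2}{\xi+a_1}-\frac{y_2^2}{\xi+a_2}-\frac{y_3^2}{\xi-a_3}\Big)
$$
vanishes at $\xi=0$. Its signs at $-a_1$, $-a_2$, and $a_3$ show that its other roots satisfy $-a_1\le\mu\le-a_2$ and $\lambda\ge a_3$. These roots are uniformly separated. By the quadratic formula they are smooth functions of $y$ with derivatives of polynomial growth. Comparing the coefficients of $\xi^2$ gives
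$$
|y|^2=\lambda+\mu+a_1+a_2-a_3 .
$$

For $a_1>a_2$, the pair $(\lambda,\mu)$ is the classical system of confocal coordinates [17, Ch. XXIII]. Off the coordinate planes, the metric of $\Sigma_-$ is
$$
(\lambda-\mu)\Big(\frac{d\lambda^2}{P(\lambda)}-\frac{d\mu^2}{P(\mu)}\Big),\qquad P(\xi)=\frac{4p(\xi)}{\xi}.
$$
Thus $\nabla_\Sigma\lambda\cdot\nabla_\Sigma\mu=0$ and
$$
\Delta_\Sigma\lambda=\frac{P'(\lambda)}{2(\lambda-\mu)}=2\,\frac{2\lambda+a_1+a_2-a_3+a_1a_2a_3\lambda^{-2}}{\lambda-\mu}.
$$
Both identities extend by continuity to all of $\Sigma_-$ and to the case $a_1=a_2$. Since $\lambda-\mu\le\lambda+a_1$ and $\lambda\ge a_3$,
$$
\Delta_\Sigma\lambda\ge2\Big(1+\frac{(\lambda-a_3)+a_2}{(\lambda-a_3)+a_1+a_3}\Big)\ge2(1+\delta).
$$
Hence $W=\lambda/4$ satisfies (8). ∎

### 3.2 A weight replacing the Gronwall factor

**Lemma 2.** *Let $-\delta<\sigma<1$. There are smooth positive functions $\rho,\chi$ on $\mathcal S\setminus\mathcal Z$ such that*
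$$
L\rho\gtrsim r^{-2}\rho,\qquad L^*\chi\gtrsim r^{-2}\chi,\qquad \omega:=\chi/\rho\simeq m^2r^{2\sigma}. \tag{9}
$$
*Each $F\in\{\rho,\chi,\omega\}$ satisfies $|D^jF|\lesssim r^{-j}F$ for $j\le2$, with derivatives taken along $\mathcal S$.*

*Proof.* Fix $z\in\mathcal Z$. Let $\beta=3+\sigma$ at an extinction and $\beta=1+\sigma$ otherwise. Let $L_0,L_0^*$ be the operators of the model evolution $t=\tau_0(x)$ with $\mathbf b=0$. They act on functions of $x\in\mathbb R^3\setminus\{0\}$ and lower the degree of homogeneity by two. We first find smooth positive $\rho$ and $\chi$, homogeneous of degrees $-\beta$ and $\beta-2$, with $L_0\rho>0$ and $L_0^*\chi>0$.

*Step 1: before and after the event.* For $\pm t>0$ the model surface is $|t|^{1/2}\Sigma_\pm$, and its velocity is the normal part of $x/(2t)$. With $y=x/|t|^{1/2}$ this gives $\theta=(1-\Delta_\Sigma q)/t$. For $F=|t|^{-\alpha}G(y)$ it gives
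$$
\dot F=-t^{-1}|t|^{-\alpha}(\alpha G+\nabla_\Sigma q\cdot\nabla_\Sigma G).
$$
Consequently
$$
\begin{aligned}
L_0F&=|t|^{-\alpha-1}\big[\pm(1-\alpha)G-\operatorname{div}_\Sigma(\nabla_\Sigma G\pm G\nabla_\Sigma q)\big],\\
L_0^*F&=|t|^{-\alpha-1}\big[\pm\alpha G\pm\nabla_\Sigma q\cdot\nabla_\Sigma G-\Delta_\Sigma G\big].
\end{aligned} \tag{10}
$$
Take $W$ from Lemma 1, or $W=0$ at an extinction, and define
$$
\begin{aligned}
\rho_-&=|t|^{-\beta/2}e^{q-W},&\chi_-&=|t|^{\beta/2-1}e^{-W}&&(t<0),\\
\rho_+&=t^{-\beta/2}e^{-q},&\chi_+&=t^{\beta/2-1}&&(t>0).
\end{aligned}
$$
By (10) and the orthogonality in (8),
$$
\frac{L_0\rho_-}{\rho_-}=\frac{L_0^*\chi_-}{\chi_-}=\frac{\beta/2-1+\Delta_\Sigma W}{|t|},\qquad
\frac{L_0\rho_+}{\rho_+}=\frac{L_0^*\chi_+}{\chi_+}=\frac{1-\beta/2}{t}.
$$
Wherever they occur, the first expression is positive because $\sigma>-\delta$, and the second because $\sigma<1$. At a birth or extinction only one sign of $t$ occurs, and the model construction is complete.

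*Step 2: crossing the critical time.* At a merger or pinch-off we have $0<\beta<2$. Put $\zeta=\tau_0(x)/|x|^2$ and
$$
\rho_0=|x|^{-\beta}e^{k_0\zeta},\qquad\chi_0=|x|^{\beta-2}e^{-k_0\zeta}.
$$
On the cone $\zeta=0$ we have $\nabla_\gamma\zeta=0$, $\Delta_\gamma\zeta=0$, and $\dot\zeta=|x|^{-2}$. For large $k_0$, both $L_0\rho_0$ and $L_0^*\chi_0$ are therefore positive on the cone. By homogeneity and continuity, they are positive on a sector $|\zeta|\le\zeta_0$.

*Step 3: gluing.* Choose a smooth concave nondecreasing function $\varphi$ on $(0,\infty)$ with $\varphi(\xi)=\xi$ for $\xi\le\frac12$ and $\varphi(\xi)=1$ for $\xi\ge2$. The smoothed minimum $\mathcal M(a,b)=a\varphi(b/a)$ is concave, nondecreasing in each argument, and homogeneous of degree one. Hence
$$
L_0\mathcal M(a,b)\ge\mathcal M_a\,L_0a+\mathcal M_b\,L_0b,
$$
and the same holds for $L_0^*$.

Since $q-W$ is bounded, $\rho_-/\rho_0\simeq|\zeta|^{-\beta/2}$. Choose $k_1$ with $k_1\rho_0>2\rho_-$ on $\{\zeta\le-\zeta_0\}$. Define $\rho_1=\mathcal M(\rho_-,k_1\rho_0)$ for $\zeta<0$ and $\rho_1=k_1\rho_0$ for $\zeta\ge0$. This function equals $\rho_-$ for $\zeta\le-\zeta_0$ and $k_1\rho_0$ near the cone. It is thus smooth, and $L_0\rho_1>0$ on $\{\zeta\le\zeta_0\}$.

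The Gaussian $\rho_+$ extends smoothly by zero across the cone. The set $\{\zeta\ge\zeta_0,\ |x|=1\}$ is compact, so $\rho=\rho_1+k_2\rho_+$ satisfies $L_0\rho>0$ everywhere when $k_2$ is large.

For $\chi$ we exchange the two sides of the cone. Here $\chi_+/\chi_0\simeq\zeta^{\beta/2-1}$ tends to infinity at the cone, and $\chi_-$ extends smoothly by zero. The same argument applies to $\chi=\mathcal M(\chi_+,k_1'\chi_0)+k_2'\chi_-$, where the first term means $k_1'\chi_0$ for $\zeta\le0$.

*Step 4: the actual evolution.* In the coordinates $x$ near $z$ we have $\mathbf w=\nabla\tau/|\nabla\tau|^2+\Pi\mathbf b$ and $\nu=\pm\nabla\tau/|\nabla\tau|$. The coefficients of the derivatives of order $j$ in $L-L_0$ and $L^*-L_0^*$ are therefore $O(|x|^{j-1})$. Thus $|(L-L_0)\rho|\lesssim\rho/|x|$, whereas $L_0\rho\gtrsim\rho/|x|^2$ by homogeneity. The same holds for $\chi$, which proves (9) near $z$.

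Extend these local functions to smooth positive functions on $\mathcal S\setminus\mathcal Z$. Replacing them by $e^{kt}\rho$ and $e^{-kt}\chi$ adds $k$ to both $L\rho/\rho$ and $L^*\chi/\chi$. For large $k$ this gives (9) on the remaining compact set. ∎

**Lemma 3.** *For $v\in H^1(\gamma(t))$ vanishing near $\mathcal Z$, we have uniformly in $t$*
$$
Q_t(v):=\int_{\gamma(t)}\nabla_\gamma v\cdot\nabla_\gamma(\omega v)+\tfrac12(\theta\omega-\dot\omega)v^2\ \gtrsim\ \int_{\gamma(t)}\omega\big(|\nabla_\gamma v|^2+r^{-2}v^2\big). \tag{11}
$$

*Proof.* Write $v=\rho U$. Integration by parts gives
$$
\int_{\gamma(t)}\nabla_\gamma(\rho U)\cdot\nabla_\gamma(\chi U)=\int_{\gamma(t)}\rho\chi|\nabla_\gamma U|^2-\tfrac12(\chi\Delta_\gamma\rho+\rho\Delta_\gamma\chi)U^2 .
$$
Since $\dot\omega/\omega=\dot\chi/\chi-\dot\rho/\rho$, it follows that
$$
Q_t(v)=\int_{\gamma(t)}\omega\,|\nabla_\gamma v-v\nabla_\gamma\log\rho|^2+\tfrac12\,\omega v^2\Big(\frac{L\rho}{\rho}+\frac{L^*\chi}{\chi}\Big).
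$$
Now use (9) and $|\nabla_\gamma\log\rho|\lesssim r^{-1}$. ∎

### 3.3 Well-posedness and regularity

**Theorem 1 (Well-posedness).** *Assume (2), and let $u_0\in L_2(\gamma(0))$ and $f\in L_2(\mathcal S)$. Problem (1) has exactly one weak solution with $\sup_t\|mu\|_{\gamma(t)}<\infty$. For $-\delta<\sigma\le0$ it satisfies*
$$
\sup_t\|mr^\sigma u\|_{\gamma(t)}+\|u\|_\sigma\lesssim\|u_0\|_{\gamma(0)}+\|f\|_{\mathcal S}. \tag{12}
$$
*If there are no extinctions, then for all $t$*
$$
\int_{\gamma(t)}u=\int_{\gamma(0)}u_0+\int_0^t\!\!\int_{\gamma}f. \tag{13}
$$
*If $u_0$ and $f$ are smooth, then $u$ is smooth on $\mathcal S\setminus\mathcal Z$, and for $-\delta<\sigma\le0$*
$$
|D^ju|\le C\,m^{-1}r^{-1-\sigma-j},\qquad j\le2. \tag{14}
$$

*Proof. Existence.* We use Lions' theorem [16, §III.2]. Let $H$ be a Hilbert space and $\Phi\subset H$ a continuously embedded normed space. Suppose that a bilinear form $E$ on $H\times\Phi$ is continuous in its first argument and satisfies $E(v,v)\gtrsim\|v\|_\Phi^2$. Then every bounded functional on $\Phi$ equals $E(u,\cdot)$ for some $u\in H$.

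Let $H$ be the space with norm $\|\cdot\|_\sigma$, and let $\Phi$ be the test functions with norm $\|v\|_\sigma+\|v\|_{\gamma(0)}$. Let $E(u,v)$ be the left side of (6) with $\omega v$ in place of $v$. By (5),
$$
E(v,v)=\int_0^TQ_t(v)\,dt+\tfrac12\|\omega^{1/2}v\|^2_{\gamma(0)},
$$
so Lemma 3 gives coercivity. The corresponding right side is bounded on $\Phi$ because $\omega r^2\lesssim1$. We obtain a weak solution with $\|u\|_\sigma<\infty$.

*Energy estimate.* Let $-\delta<\sigma<1$, and let $u$ be any weak solution with $\int_{\mathcal S}\omega u^2r^{-2}<\infty$. Choose a cutoff $\eta$ which vanishes for $r\le\varrho$, equals one for $r\ge2\varrho$, and satisfies $|D\eta|\lesssim1/\varrho$.

Near the support of $\eta$ the equation is regularly parabolic. The standard local energy identity [16, §III.1] therefore allows us to test with $\omega\eta^2u$, and $\eta u$ is continuous in time in $L_2$. For small $\varrho$ we get
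$$
\begin{aligned}
\tfrac12\|\omega^{1/2}\eta u\|_{\gamma(t)}^2+\int_0^tQ_{t'}(\eta u)\,dt'
={}&\tfrac12\|\omega^{1/2}u_0\|^2_{\gamma(0)}+\int_0^t\!\!\int_\gamma\omega\eta^2fu\\
&+\int_0^t\!\!\int_\gamma u^2\big(\omega\eta\dot\eta+\omega|\nabla_\gamma\eta|^2+\eta\nabla_\gamma\eta\cdot\nabla_\gamma\omega\big).
\end{aligned}
$$
The last integral is bounded by $C\int_{\{\varrho\le r\le2\varrho\}}\omega u^2r^{-2}$, which tends to zero with $\varrho$. Lemma 3, Young's inequality, and Fatou's lemma now give (12) for this $u$ and $\sigma$.

*Uniqueness.* If $\sup_t\|mu\|_{\gamma(t)}<\infty$, then $\int_{\mathcal S}m^2u^2r^{-1}<\infty$, because $r\gtrsim|t|^{1/2}$ near a critical point. The energy estimate with $\sigma=\frac12$ applies and gives uniqueness. In particular, the solutions constructed for different $\sigma\le0$ coincide.

*Mass balance.* If $m\equiv1$, test the equation on $(0,t)$ with $\eta$. The shell has measure $O(\varrho^4)$, so the terms containing derivatives of $\eta$ are bounded by $C\varrho\|u\|_0$. Letting $\varrho\to0$ gives (13).

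*Regularity.* Smoothness on $\mathcal S\setminus\mathcal Z$ is classical. Near $z$, (12) bounds the root mean square of $u$ on $\{\varrho/4<|x|<4\varrho\}$ by $Cm^{-1}\varrho^{-1-\sigma}$.

Substitute $x=\varrho\hat x$. On the resulting fixed annulus, the coefficients of $\varrho^2L$ are bounded with all their derivatives. The time function $\varrho^{-2}\tau(\varrho\hat x)$ also has bounded derivatives, and its gradient is bounded below. Interior parabolic estimates thus hold uniformly in $\varrho$ and give (14). ∎

## 4 Error analysis preliminaries

Fix $\sigma\in(-\delta,1)$ and the weight $\omega$ of Lemma 2. We take $\Lambda$ sufficiently large and then $h$ sufficiently small. Until Section 5.2, hidden constants are independent of $h$, of $\Lambda$, and of the position of $\mathcal S$ in the mesh. Since $r$ is Lipschitz, within distance $O(h)$ of a live simplex we have $r\simeq r_K$ and $r\ge\Lambda h/2$.

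### 4.1 Lifts and extensions

**Lemma 4.** *There is a locally Lipschitz function $g$ on $\mathcal S\cap\{r>\Lambda h/4\}$ such that $\Psi(x,t)=(x+g\nu,t)$ maps this set injectively into $\mathcal S_h$. The range of $\Psi$ contains $\mathcal S_h\cap\{r\ge\Lambda h/2\}$, and*
$$
|g|\lesssim h^2/r,\qquad|\nabla_\gamma g|+r|\dot g|\lesssim h/r. \tag{15}
$$

*Proof.* At a point $(x_*,t_*)$ with $\varrho=r(x_*,t_*)>\Lambda h/4$, put
$$
\hat\phi(\hat x,\hat t)=\varrho^{-2}\phi(x_*+\varrho\hat x,\ t_*+\varrho^2\hat t),
$$
and rescale $\phi_h$ in the same way. Then $|\nabla\hat\phi(0)|=1$, and the derivatives of $\hat\phi$ of positive order are uniformly bounded on the unit ball. Moreover, (4) holds for the rescaled functions with $\hat h=h/\varrho<4/\Lambda$ in place of $h$.

Suppose that $(x_*,t_*)\in\mathcal S$. On each nearby spatial normal segment of a fixed small length, $\hat\phi_h$ increases with slope at least $\frac12$. It has exactly one zero there, at a distance $O(\hat h^2)$ from the surface. Implicit differentiation shows that this signed distance has Lipschitz constant $O(\hat h)$. Scaling back gives (15).

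Suppose instead that $(x_*,t_*)\in\mathcal S_h$. Then $\hat\phi(0)=O(\hat h^2)$, so $x_*$ has a unique closest point on $\gamma(t_*)$, at distance $O(h^2/\varrho)$. This closest point map inverts $\Psi$, which gives injectivity and the claim about the range. ∎

For $v\in V_h$ let $\tilde v=v\circ\Psi$, extended by zero to $\mathcal S$. This function is Lipschitz on each slab and vanishes near $\mathcal Z$.

Let $\mathcal S_K=\Psi^{-1}(K)$. On $\mathcal S_h$, area times $dt$ equals $|\nabla\phi_h|/|D\phi_h|$ times three-dimensional volume. Hence
$$
\int_{\mathcal S_K}1\lesssim h^3r_K,\qquad\operatorname{area}(\mathcal S_K\cap\gamma(t))\lesssim h^2. \tag{16}
$$
We put $|v|_{0,K}=\max_K|v|$ and $|v|_{1,K}=h\max_K|Dv|\lesssim|v|_{0,K}$. By (15),
$$
h|\nabla_\gamma\tilde v|+hr|\dot{\tilde v}|\lesssim|v|_{1,K}\quad\text{on }\mathcal S_K. \tag{17}
$$

Smooth functions $F$ on $\mathcal S\setminus\mathcal Z$ are extended to the bulk by a different projection. We continue $F$ slightly beyond $t=0$ and $t=T$, and let $F^e$ be its composition with the closest point projection onto $\{\phi=0\}$ in $\mathbb R^4$. This projection is smooth even near $\mathcal Z$. Thus $\omega^e$ and $u^e$ inherit the derivative bounds of Lemma 2 and (14) near live simplices.

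### 4.2 Comparison of norms and forms

Let $\omega_K=\max_K\omega^e$ and $c_K^\pm=\omega_K^{\pm1}h^3/r_K$. The trial norm ($+$) and the test norm ($-$) are
$$
|||v|||_\pm^2=\int_{\mathcal S}\omega^{\pm1}\big(|\nabla_\gamma\tilde v|^2+r^{-2}\tilde v^2\big)+\sum_{n=0}^N\int_{\gamma(t_n)}\omega^{\pm1}[\tilde v]_n^2+\Lambda\sum_Kc_K^\pm|v|_{1,K}^2 .
$$
The following lemma is a weighted space-time version of an estimate in [1].

**Lemma 5.** *For $v\in V_h$ we have $\sum_Kc_K^\pm|v|_{0,K}^2\lesssim|||v|||_\pm^2$.*

*Proof.* Take a geodesic disc of radius $h$ in a time slice, centered at a point of $\mathcal S_K$. Transport it with $\mathbf w$ for a time $chr_K$, forward or backward so that it stays in the slab of $K$. This is possible for a small fixed $c$. The set $U$ swept out is connected, has diameter $O(h)$, and has measure $\simeq h^3r_K$.

Its image $\Psi(U)$ is covered by a bounded number of active simplices $K'$ of the same slab, and $v$ is continuous on their union. Therefore
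$$
|v|_{0,K}^2\lesssim\frac1{h^3r_K}\int_U\tilde v^2+\sum_{K'}|v|_{1,K'}^2 .
$$
Multiply by $c_K^\pm$ and sum over $K$. Neighboring weights are comparable, and the sets $U$ have bounded overlap. ∎

For slabwise locally Lipschitz functions on $\mathcal S\setminus\mathcal Z$, one of which vanishes near $\mathcal Z$, define
$$
\begin{aligned}
\mathcal B(v,\psi)&=\int_{\mathcal S}(\nabla_\gamma v\cdot\nabla_\gamma\psi-v\dot\psi)-\sum_{n=1}^N\int_{\gamma(t_n)}v_n^-[\psi]_n\\
&=\int_{\mathcal S}\big(\nabla_\gamma v\cdot\nabla_\gamma\psi+(\dot v+\theta v)\psi\big)+\sum_{n=0}^{N-1}\int_{\gamma(t_n)}[v]_n\psi_n^+ .
\end{aligned} \tag{18}
$$
The two expressions agree by (5), which also gives
$$
\mathcal B(v,\omega v)=\int_0^TQ_t(v)\,dt+\frac12\sum_{n=0}^N\int_{\gamma(t_n)}\omega[v]_n^2. \tag{19}
$$

**Lemma 6.** *For $v,\psi\in V_h$, the geometric error $\mathcal G(v,\psi)=\mathcal B_h(v,\psi)-s_h(v,\psi)-\mathcal B(\tilde v,\tilde\psi)$ satisfies*
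$$
|\mathcal G(v,\psi)|\lesssim\Big(\int_{\mathcal S}\omega\frac{h^2}{r^2}|\nabla_\gamma\tilde v|^2+\sum_Kc_K^+\epsilon_K^2|v|_{0,K}^2\Big)^{1/2}|||\psi|||_- . \tag{20}
$$

*Proof.* The metric of $\Gamma(t)$, pulled back to $\gamma(t)$, is
$$
(\mathbf I+g\nabla_\gamma\nu)^2+\nabla_\gamma g\otimes\nabla_\gamma g=\mathbf I+O(h^2/r^2).
$$
The ratio of area elements is thus $J=1+O(h^2/r^2)$.

The vectors $(\mathbf w_h,1)\circ\Psi$ and $D\Psi(\mathbf w,1)$ are tangent to $\mathcal S_h$ and have the same time component. Their difference $\mathbf w_h\circ\Psi-\mathbf w-\dot g\nu-g\dot\nu$ is therefore tangent to $\Gamma(t)$. By (4) and (15) it has size $O(h/r^2)$. Consequently
$$
\big|(\psi_t+\mathbf w_h\cdot\nabla\psi)\circ\Psi-\dot{\tilde\psi}\big|\lesssim hr^{-2}|\nabla_\gamma\tilde\psi|.
$$
Comparison with the first line of (18) yields
$$
|\mathcal G(v,\psi)|\lesssim\int_{\mathcal S}\frac{h^2}{r^2}|\nabla_\gamma\tilde v||\nabla_\gamma\tilde\psi|+\int_{\mathcal S}\frac h{r^2}|\tilde v|\big(|\nabla_\gamma\tilde\psi|+h|\dot{\tilde\psi}|\big)+\sum_{n=1}^N\int_{\gamma(t_n)}\frac{h^2}{r^2}|\tilde v_n^-|\,|[\tilde\psi]_n| .
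$$
By (16) and (17), $\int_{\mathcal S}\omega^{-1}h^2|\dot{\tilde\psi}|^2\lesssim\sum_Kc_K^-|\psi|_{1,K}^2$. The Cauchy-Schwarz inequality, (16), and the identity $h^2\omega_K=c_K^+/\epsilon_K$ now give (20). ∎

### 4.3 Interpolation

**Lemma 7.** *Let $K$ be live and let $v$ be affine on $K$. Suppose that $|D^jF^e|\le Mr_K^{-j}$ for $j\le2$ within distance $O(h)$ of $K$. Then $R=I_h(F^ev)\circ\Psi-F\tilde v$ satisfies*
$$
|R|+h|\nabla_\gamma R|+hr|\dot R|\lesssim M\epsilon_K\big(\epsilon_K|v|_{0,K}+|v|_{1,K}\big)\quad\text{on }\mathcal S_K. \tag{21}
$$

*Proof.* Let $Z=I_h(F^ev)-F^ev$. Since $D^2v=0$, we have on $K$
$$
|Z|+h|DZ|\lesssim h^2\max_K|D^2(F^ev)|\lesssim M\epsilon_K\big(\epsilon_K|v|_{0,K}+|v|_{1,K}\big). \tag{22}
$$
By (15) and the chain rule, $Y=F^e\circ\Psi-F$ satisfies $|Y|+h|\nabla_\gamma Y|+hr|\dot Y|\lesssim M\epsilon_K^2$. As $R=Z\circ\Psi+Y\tilde v$, the result follows with the help of (17). ∎

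## 5 Error analysis

### 5.1 Inf-sup condition

**Lemma 8.** *There is $\Lambda_0$ such that for $\Lambda\ge\Lambda_0$ and $v\in V_h$, the function $\psi=I_h(\omega^ev)\in V_h$ satisfies*
$$
\mathcal B_h(v,\psi)\gtrsim|||v|||_+^2,\qquad|||\psi|||_-\lesssim|||v|||_+ .
$$
*The same bounds hold with any $t_n$ in place of $T$.*

*Proof.* Put $e_K=\epsilon_K|v|_{0,K}+|v|_{1,K}$. Lemma 5 and $\epsilon_K<1/\Lambda$ give
$$
\sum_Kc_K^+e_K^2\lesssim\Lambda^{-1}|||v|||_+^2. \tag{23}
$$
Write $\tilde\psi=\omega\tilde v+R$. By (17), $|\dot{\tilde v}+\theta\tilde v|\lesssim e_K/(hr_K)$ on $\mathcal S_K$. Lemma 7 with $F=\omega$, together with (16), then yields
$$
\int_{\mathcal S}|\dot{\tilde v}+\theta\tilde v||R|+\int_{\mathcal S}\omega^{-1}\big(|\nabla_\gamma R|^2+r^{-2}R^2\big)+\sum_{n,\pm}\int_{\gamma(t_n)}\omega^{-1}(R_n^\pm)^2\lesssim\sum_Kc_K^+e_K^2. \tag{24}
$$
From (22) we also have
$$
h|D\psi-\omega^eDv|\lesssim\omega_K\epsilon_K|v|_{0,K}\quad\text{on }K, \tag{25}
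$$
so $|\psi|_{1,K}\lesssim\omega_Ke_K$. Combining these bounds with $|\nabla_\gamma\omega|\lesssim\omega/r$ proves $|||\psi|||_-\lesssim|||v|||_+$.

Next we split
$$
\mathcal B_h(v,\psi)=\mathcal B(\tilde v,\omega\tilde v)+s_h(v,\psi)+\mathcal B(\tilde v,R)+\mathcal G(v,\psi).
$$
By (19) and Lemma 3, the first term controls the first two parts of $|||v|||_+^2$. By (25), $\Lambda\epsilon_K<1$, and Lemma 5,
$$
\begin{aligned}
s_h(v,\psi)&\ge c\Lambda\sum_Kc_K^+|v|_{1,K}^2-C\sum_Kc_K^+|v|_{1,K}|v|_{0,K}\\
&\ge c\Lambda\sum_Kc_K^+|v|_{1,K}^2-C\Lambda^{-1/2}|||v|||_+^2 .
\end{aligned}
$$
The second line of (18), with (23) and (24), gives $|\mathcal B(\tilde v,R)|\lesssim\Lambda^{-1/2}|||v|||_+^2$. Lemmas 5 and 6 give $|\mathcal G(v,\psi)|\lesssim\Lambda^{-1}|||v|||_+^2$. Altogether,
$$
\mathcal B_h(v,\psi)\ge(c-C\Lambda^{-1/2})|||v|||_+^2 ,
$$
which proves the claim for large $\Lambda$. Every step applies unchanged to the first $n$ slabs. ∎

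### 5.2 Convergence through changes of topology

**Theorem 2 (Convergence).** *Assume (2), and let $u_0$ and $f$ be smooth. Let $-\delta<\sigma<1$ and $0<s\le1$ with $s<\sigma+\delta$, and fix $\Lambda\ge\Lambda_0$. For $h$ sufficiently small, (7) has a unique solution, and*
$$
\max_{1\le n\le N}\|mr^\sigma(u-\tilde u_h)_n^-\|_{\gamma(t_n)}+\|u-\tilde u_h\|_\sigma\le Ch^s. \tag{26}
$$
*In particular, the error is $O(h)$ for $1-\delta<\sigma<1$. The constant $C$ is independent of $h$ and of the position of $\mathcal S$ and $\mathcal Z$ relative to the mesh.*

**Remark 1.** Take $\sigma\in(1-\delta,1)$. Outside any fixed neighborhood of the finite set $\mathcal Z$ the weights are comparable to one, so the energy error has the same order as for a smooth evolution [9]. Since $\|r^{-\sigma}\|_{\gamma(t)}$ is uniformly bounded, in the absence of extinctions we also obtain the unweighted bound
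$$
\max_n\|(u-\tilde u_h)_n^-\|_{L_1(\gamma(t_n))}\le Ch,
$$
even if some $t_n$ is a critical time. In the same situation, the choice $\sigma=0$ gives every order $s<\delta$ in the unweighted energy norm.

*Proof.* Unique solvability follows from Lemma 8. Constants may now depend on $\Lambda$ and the data. Choose $\sigma_0\in(-\delta,0]$ with $\sigma-\sigma_0>s$. Let $M_K$ be the maximum of $m^{-1}r^{-1-\sigma_0}$ on $\mathcal S_K$. Then $M_K\gtrsim1$, and (14) gives $|D^ju^e|\lesssim M_Kr_K^{-j}$ near $K$.

Let $u_I\in V_h$ agree with $u^e$ at all vertices which are not frozen. It is continuous in time. On every live simplex, $u_I$ and $e=u-\tilde u_I$ satisfy
$$
|e|+h|\nabla_\gamma e|+hr|\dot e|\lesssim\epsilon_K^2M_K,\qquad|u_I|_{0,K}\lesssim M_K,\qquad|u_I|_{1,K}\lesssim\epsilon_KM_K. \tag{27}
$$
If $K$ has no frozen vertex, this follows from Lemma 7 with $F=u$ and $v=1$. Otherwise $\epsilon_K\ge1/(2\Lambda)$, and it follows from (14) and (17).

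There are $O((\varrho/h)^3)$ live simplices with $\varrho\le r_K\le2\varrho$. Summing over dyadic $\varrho$ with $h\lesssim\varrho\lesssim1$ gives
$$
\mathcal E^2:=\sum_Kc_K^+\epsilon_K^2M_K^2\lesssim\sum_\varrho\varrho^{2(\sigma-\sigma_0)}(h/\varrho)^2\lesssim h^{2s}. \tag{28}
$$

For $\psi\in V_h$ we have
$$
\mathcal B_h(u_h-u_I,\psi)=\big[\ell_h(\psi)-\mathcal B(u,\tilde\psi)\big]+\mathcal B(e,\tilde\psi)-\mathcal G(u_I,\psi)-s_h(u_I,\psi).
$$
We bound these terms in turn.

- Since $u$ is a classical solution on the support of $\tilde\psi$, the bracket equals
$$
\int_{\mathcal S}(J\,f\circ\Psi-f)\tilde\psi+\int_{\gamma(0)}(J\,u_0\circ\Psi-u_0)\tilde\psi_0^+ .
$$
Both differences are $O(h^2/r^2)$, so the bracket is at most $C(\mathcal E+h^2)|||\psi|||_-$.
- For $\mathcal B(e,\tilde\psi)$ we use the second line of (18). The only jump term occurs at $t=0$, where $e=O(h^2)$. Moreover, (16) and (27) give
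$$
\sum_K\int_{\mathcal S_K}\omega\big(|\nabla_\gamma e|^2+r^{-2}e^2+r^2\dot e^2\big)\lesssim\mathcal E^2. \tag{29}
$$
This term therefore obeys the same bound.
- By (27), Lemma 6, and the Cauchy-Schwarz inequality, the last two terms are at most $C\mathcal E|||\psi|||_-$.

Lemma 8 now gives $|||u_h-u_I|||_+\lesssim h^s$. The same argument applies on each interval $[0,t_n]$, where the trial norm contains the weighted $L_2$ norm at $t_n$.

It remains to bound $e$ in the norms of (26). On $\bigcup_K\mathcal S_K$ the space-time norm is bounded by (29). On each time slice of this set, (27) bounds the squared norm by
$$
C\sum_\varrho\varrho^{2(\sigma-\sigma_0)}(h/\varrho)^4\lesssim h^{2s}.
$$
On the rest of $\mathcal S$ we have $e=u$ and $r\le2\Lambda h$. There (12) with $\sigma_0$ bounds both norms by $Ch^{\sigma-\sigma_0}$. ∎

### 5.3 Exact conservation of mass

Method (7) can lose a small amount of mass, because its test functions vanish at frozen vertices. This can be corrected by changing only the test space. Assume that all critical points are mergers or pinch-offs.

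For $z\in\mathcal Z$ and a slab $n$, let $\kappa_{z,n}$ be the piecewise linear function on the active simplices of that slab which is one at the frozen vertices near $z$ and zero at all other vertices. If $\kappa_{z,n}\ne0$, let $\bar\psi_{z,n}$ be the mean of $\psi$ over those vertices of the slab's active simplices whose distance from $z$ lies in $[\sqrt h,2\sqrt h]$. We seek $u_h\in V_h$ with
$$
\mathcal B_h(u_h,\hat\psi)=\ell_h(\hat\psi),\qquad\hat\psi=\psi+\sum_{z,n}\bar\psi_{z,n}\kappa_{z,n},\qquad\psi\in V_h. \tag{30}
$$

**Theorem 3 (Conservative variant).** *If all critical points are mergers or pinch-offs, Theorem 2 also holds for (30). In addition,*
$$
\int_{\Gamma(t_n)}(u_h)_n^-=\int_{\Gamma(0)}u_0+\int_0^{t_n}\!\!\int_{\Gamma(t)}f,\qquad1\le n\le N .
$$

*Proof.* The support of $\kappa=\kappa_{z,n}$ lies within $O(h)$ of $z$. If $\kappa\ne0$, slab $n$ therefore contains a time within $O(h^2)$ of the critical time. Only boundedly many pairs $(z,n)$ occur.

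The slab has length $\gtrsim h$ and $\tau_0$ is indefinite. By scaling, the part of $\mathcal S$ in the slab at distance between $\sqrt h$ and $2\sqrt h$ from $z$ has three-dimensional volume $\gtrsim h^{3/2}$. The mean is thus taken over $\gtrsim h^{-3/2}$ vertices. Near them $r\simeq\sqrt h$ and $c_K^-\simeq h^{5/2-\sigma}$, so Lemma 5 gives
$$
|\bar\psi_{z,n}|\lesssim h^{(\sigma-1)/2}|||\psi|||_- .
$$

On live simplices within $O(h)$ of $z$ we have $r_K\simeq h$ and $c_K^+\simeq h^{2+2\sigma}$. By (16), each term of $\mathcal B_h(v,\kappa)$ is bounded by $Ch^2\max|v|_{0,K}$, with the maximum taken over these simplices. Hence
$$
|\mathcal B_h(v,\kappa)|\lesssim h^{1-\sigma}|||v|||_+,\qquad|\mathcal B_h(u_I,\kappa)|+|\ell_h(\kappa)|\lesssim h^{1-\sigma_0}.
$$
Replacing $\psi$ by $\hat\psi$ thus perturbs the bilinear form by $O(h^{(1-\sigma)/2})$ in norm, so Lemma 8 persists for small $h$. It adds a consistency error of size $h^{1-\sigma_0+(\sigma-1)/2}\le h^{\sigma-\sigma_0}$. This proves (26).

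Finally, let $\psi$ equal one at all unfrozen vertices of the first $n$ slabs and vanish on the other slabs. Then $\hat\psi\equiv1$ on the first $n$ slabs, and (30) is the stated mass balance. ∎

## 6 Sharpness and scope

The energy estimate of Theorem 1 is an endpoint result.

**Proposition 1.** *For every $p>2$ there is an evolution satisfying (2), with a single pinch-off, for which the solution with $u_0=1$ and $f=0$ is unbounded in $L_p(\gamma(t))$.*

*Proof.* Take $\mathbf b=0$ and $\phi=x_1^2+x_2^2+\varphi(x_3)+t$ on a short time interval around $t=0$. Here $\varphi(x_3)=-cx_3^2$ near zero, with $c>0$. We require that the other zeros of $\varphi$ be simple and that $\varphi\to\infty$ at infinity. Near the origin this is exactly the model evolution with $\Sigma_-=\{y_1^2+y_2^2-cy_3^2=1\}$.

The operator $-\Delta_\Sigma-\nabla_\Sigma q\cdot\nabla_\Sigma$ is symmetric for the weight $e^q$. Let $\alpha$ be its first Dirichlet eigenvalue on $U=\Sigma_-\cap\{|y_3|<H\}$, with positive eigenfunction $G$.

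On the limiting cylinder $c=0$, the function $e^{-y_3^2/4}$ has finite weighted energy and Rayleigh quotient $\frac12$. Truncating it shows that $\alpha<1-1/p$ if $H$ is large and then $c$ is small.

By (10), $\Xi=|t|^{-\alpha}G(x/|t|^{1/2})$ satisfies $L^*\Xi=0$ on $|t|^{1/2}U$ for small $t<0$. On the boundary of this set, $\Xi$ vanishes and has nonpositive outward conormal derivative. The maximum principle gives $u>0$ for $t<0$. Green's formula and (5) then show that $\int_{|t|^{1/2}U}u\,\Xi$ is nondecreasing, so
$$
\int_{|t|^{1/2}U}u\gtrsim|t|^\alpha .
$$
This set has area $\simeq|t|$. Hölder's inequality gives $\|u\|_{L_p(\gamma(t))}\gtrsim|t|^{\alpha-1+1/p}$, which tends to infinity as $t\uparrow0$. ∎

Our results concern a prescribed evolution with nondegenerate critical points. The threshold $\Lambda_0$ depends on $\phi$, $\mathbf b$, $\sigma$, and the mesh regularity, and we have not estimated it numerically. The analysis does not cover the method with neither stabilization nor frozen vertices. Degenerate critical points, higher order elements, and a mixed version in the spirit of [2] are also not treated.
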